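\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title{A short proof of Figueredo's theorem on regular foliations of
rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\overline{NE}}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Touzet predicts that the only regular foliations on rationally
connected manifolds are smooth fibrations. Figueredo established it in
codimension one for threefolds whose anti-canonical bundle is nef. We give a
simpler proof of this theorem, based on the observation that the normal bundle
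of the foliation is nef. The proof uses neither the foliated Minimal Model
Program, nor the classification of threefolds with nef anti-canonical bundle,
nor any isotriviality theorem.

\vspace{0.5cm}

\noindent\textbf{Keywords}: Regular foliation, normal bundle, extremal
contraction, rationally connected threefold \\
\textbf{Classification}: 14M22 (Primary), 37F75 (Secondary)
\end{abstract}

\section{Introduction}

A regular foliation on a complex manifold $X$ is a subbundle $\cF\subset T_X$
whose local sections are stable under the Lie bracket. The quotient
$N_\cF=T_X/\cF$ is its normal bundle, and the rank of $N_\cF$ is its
codimension. The simplest examples are the bundles $\cF=\ker df$, where $f$ is a
smooth morphism; we then say that $f$ induces $\cF$. Rational surfaces carry no
other examples:

\begin{thm}[\cite{Bru97}]\label{thm:brunella}
Every regular foliation by curves on a smooth projective rational surface comes
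from a $\PP^1$-bundle structure.
\end{thm}

The following generalization is expected (see \cite{Dru17}).

\begin{conj}[Touzet]
On a rationally connected projective manifold, the leaves of a regular foliation
are rationally connected and are the fibers of a smooth morphism.
\end{conj}

Druel \cite{Dru17} proved the conjecture when $-K_X$ is nef and big. For
foliations of codimension one on threefolds, Figueredo removed the bigness
assumption. The purpose of this paper is to give a simpler proof of that result.

\begin{thm}[{\cite[Theorem 1.4]{Fig21}}]\label{thm:main}
Suppose that $X$ is a smooth projective rationally connected threefold and that
$-K_X$ is nef. Then every regular codimension one foliation $\cF$ on $X$ is
induced by a smooth morphism $X\to\PP^1$ whose fibers are rational surfaces.
\end{thm}

The proof in \cite{Fig21} runs Spicer's foliated Minimal Model Program
\cite{Spi20}. If the outcome is a Mori fiber space, it applies theorem
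\ref{thm:brunella} and the theorem of Graber--Harris--Starr \cite{GHS03}. If the
outcome is a minimal model, it takes a $K3$ fibration from the classification of
Bauer--Peternell \cite{BP04}, and excludes it by the isotriviality results of
\cite{VZ01} and \cite{OV01}.

We use none of these six results. Instead we first prove that $N_\cF$ is nef
(proposition \ref{prop:nef}). The ordinary cone theorem then provides Mori
contractions that are trivial for $N_\cF$, as soon as
$K_X\cdot N_\cF\cdot H<0$ for an ample divisor $H$. The foliation descends along
them, and their composition is the morphism we want. If the inequality failed,
then $K_X^2\equiv0$, and restricting cohomology to one rational curve would give
a pencil of $K3$ surfaces with a section (lemma \ref{lem:pencil}). The foliation
would force this pencil to be smooth, which the Wang sequence forbids.

Several ideas come from earlier work. Nefness of $\det N_\cF$ is also the first
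step for weak Fano manifolds in \cite{Dru17} and \cite[Theorem 2.5]{DPPT26}.
There the cone of curves is generated by rational curves, and the point of
proposition \ref{prop:nef} is to do without this. The use of the Hodge index
theorem to reach $K_X^2\equiv 0$, and the plan of refuting this by a smooth $K3$
fibration, are Figueredo's. The Riemann--Roch count in lemma \ref{lem:pencil} is
from the proof of \cite[Theorem 2.1]{BP04}; our restriction argument replaces the
case analysis made there. That the steps of the foliated program for a regular
codimension one foliation are ordinary Mori contractions or flips is known
\cite{Spi20,CS26}, but those papers find the steps with a foliated cone theorem.

\section{Preliminaries}

This section states the classical results that we use and proves three
elementary lemmas on foliations. We work over $\mathbb{C}$, and write line
bundles additively in intersection products. Numerical equivalence is denoted by
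$\equiv$.

\subsubsection*{Regular foliations of codimension one}

Let $\cF$ be a regular codimension one foliation on a projective manifold $Y$.
The map $T_Y\to N_\cF$ is a nowhere vanishing twisted form
$\omega\in H^0(Y,\Omega^1_Y\otimes N_\cF)$ with $\omega\wedge d\omega=0$.
Conversely, such a form with values in a line bundle $L$ defines a regular
foliation with normal bundle $L$. By the Frobenius theorem, $\cF$ is locally the
kernel of $dz_i$ for a coordinate function $z_i$. On overlaps $z_i$ is locally a
function of $z_j$, and the derivatives $dz_i/dz_j$ are transition functions for
$N_\cF$. Bott's vanishing theorem \cite[Corollary 3.4]{BB70} says that
\begin{equation}\label{eq:bott}
N_\cF^2\equiv0 .
\end{equation}

Versions of the next two lemmas appear in \cite{Dru17} and \cite{Fig21}.

\begin{lem}\label{lem:curves}
Every rational curve $C\subset Y$ satisfies $N_\cF\cdot C\geq0$, with equality
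if $C$ is tangent to $\cF$.
\end{lem}
\begin{proof}
Let $\nu\colon\PP^1\to C$ be the normalization. If the section $\nu^*\omega$ of
$\Omega^1_{\PP^1}\otimes\nu^*N_\cF$ is non-zero, then $N_\cF\cdot C\geq2$.
Otherwise the functions $z_i\circ\nu$ are locally constant. Then so are the
transition functions of $\nu^*N_\cF$, and its degree is zero.
\end{proof}

\begin{lem}\label{lem:fibration}
Let $f\colon Y\to\PP^1$ be a surjective morphism with connected fibers. Assume
that $N_\cF$ is trivial on a general fiber $F$ and that $H^0(F,\Omega^1_F)=0$.
Then each fiber is a multiple $mF'$ of a smooth irreducible divisor $F'$. If
$m=1$ for all fibers, then $f$ is smooth and induces $\cF$.
\end{lem}
\begin{proof}
By assumption $\omega$ pulls back to zero on a general fiber. So $df$ vanishes
on $\cF$ over a dense subset of $Y$, hence everywhere. Locally, therefore,
$f=h(z_i)$ for a non-constant holomorphic function $h$ of one variable. Thus the
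support of each fiber is smooth, and it is irreducible because it is connected.
If all fibers are reduced, then $h'$ has no zeros, so $f$ is smooth and
$\ker df=\cF$.
\end{proof}

\subsubsection*{Standard facts}

In the following list, $X$ is a smooth projective threefold and $H$ is an ample
divisor on $X$.

\begin{itemize}
\item[(F1)] \emph{Rational connectedness} \cite[IV.3]{Kol96}. A rationally
connected projective manifold has $h^{p,0}=0$ for $p>0$, and so $\chi(\cO)=1$. In
dimension at most two it is rational. In dimension three it contains a smooth
rational curve on which its tangent bundle is ample. Rational connectedness is
invariant under smooth projective deformations.

\item[(F2)] \emph{Hodge index theorem.} The form $(D,D')\mapsto D\cdot D'\cdot H$
on $N^1(X)_\mathbb{R}$ has signature $(1,\rho(X)-1)$. Hence, if $D\not\equiv0$,
$D^2\cdot H=D\cdot D'\cdot H=0$ and $D'^2\cdot H\geq0$, then $D'\equiv cD$ for
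some $c\in\mathbb{R}$.

\item[(F3)] \emph{Bertini's theorem} \cite{KA79}. Any smooth curve in $X$ lies on
a smooth surface $S\in|mH|$ for $m\gg0$.

\item[(F4)] \emph{Bogomolov's lemma} \cite[Corollary 6.9]{EV92}. On a smooth
projective surface $S$, a big line bundle has no non-zero map to $\Omega^1_S$.

\item[(F5)] \emph{Kawamata--Viehweg vanishing} \cite[Theorem 2.64]{KM98}. Let $D$
be a nef and big $\mathbb{Q}$-divisor on a projective manifold $Y$ of dimension
at least two. If the fractional part of $D$ has smooth support, then
$H^1(Y,-\lceil D\rceil)=0$.
\end{itemize}

\subsubsection*{Mori contractions}

Let $Y$ be a projective manifold. The closed cone of curves $\NE(Y)$ contains no
line, so each of its elements is a finite sum of classes lying on extremal rays.

\begin{thm}[{\cite[Theorem 3.7]{KM98}}]\label{thm:cone}
Let $\Delta$ be an effective $\mathbb{Q}$-divisor with $(Y,\Delta)$ klt, and let
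$R\subset\NE(Y)$ be an extremal ray with $(K_Y+\Delta)\cdot R<0$. Then $R$ is
spanned by a rational curve. There is a morphism $\varphi\colon Y\to Z$ with
connected fibers onto a normal projective variety which contracts exactly the
curves with class in $R$. Every line bundle of degree zero on $R$ is the
pullback of a line bundle on $Z$.
\end{thm}

\begin{thm}[{\cite[Theorems 2.1, 3.3 and 3.5]{Mor82}}]\label{thm:mori}
Take $\Delta=0$ above. If $\dim Y=2$, then $\varphi$ contracts a $(-1)$-curve, or
is a $\PP^1$-bundle, or is constant. If $\dim Y=3$, then $\varphi$ is one of the
following:
\begin{itemize}
\item[(a)] the blow-up of a smooth threefold along a smooth curve;
\item[(b)] a conic bundle over a smooth surface;
\item[(c)] a birational morphism contracting a rational surface $E$ to a point,
with $\cO_E(-E)$ ample;
\item[(d)] a del Pezzo fibration over a smooth curve, or a constant map.
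\end{itemize}
\end{thm}

A regular foliation descends along any such contraction that is trivial for its
normal bundle (compare \cite{Spi20} and \cite{Fig21}):

\begin{lem}\label{lem:descent}
In theorem \ref{thm:mori}, suppose that $Y$ carries a regular codimension one
foliation $\cG$ with $N_\cG\cdot R=0$, and write $N_\cG\cong\varphi^*L$. Then $Z$
is smooth. If $\dim Z\geq2$, then $L$ is the normal bundle of a regular
codimension one foliation on $Z$.
\end{lem}
\begin{proof}
Let $\omega$ define $\cG$. In case (c), $N_\cG|_E$ is trivial, so $\omega$ pulls
back to a holomorphic $1$-form on a resolution of $E$. This form is zero because
$E$ is rational. Hence $E$ is a leaf of $\cG$: it is smooth and
$\cO_E(E)\cong N_\cG|_E$ is trivial, a contradiction. In all other cases $Z$ is
smooth.

Let $\dim Z\geq2$. A general fiber of $\varphi$ is a point or $\PP^1$, so
$\varphi_*\Omega^1_Y=\Omega^1_Z$ over a dense open set. Thus
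$\omega=\varphi^*\eta$ for a rational section $\eta$ of $\Omega^1_Z\otimes L$.
Given a prime divisor $D\subset Z$, choose a prime divisor of $Y$ dominating it.
Near a general point of the latter, $\varphi=(y_1^k,y_2,\dots,y_{\dim Z})$ in
suitable coordinates, which shows that a pole of $\eta$ along $D$ would give a
pole of $\omega$. So $\eta$ is holomorphic. It is nowhere vanishing and
integrable because $\varphi^*\eta$ is.
\end{proof}

\section{Proof of the main theorem}

From now on $X$ and $\cF$ are as in theorem \ref{thm:main}. We write $N=N_\cF$,
let $\omega$ be the form defining $\cF$, and fix an ample divisor $H$. By (F1),
there is a smooth rational curve $C_0\subset X$ with $T_X|_{C_0}$ ample. Since
$N$ is a quotient of $T_X$, we have $N\cdot C_0>0$, as well as
$-K_X\cdot C_0>0$. In particular $N\not\equiv0$ and $K_X\not\equiv0$.

\begin{prop}\label{prop:nef}
The normal bundle $N$ is nef.
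\end{prop}
\begin{proof}
We first show that $N\cdot H^2\geq0$. Suppose not. Take a smooth surface
$S\in|mH|$ containing $C_0$, and put $M=-N|_S$. Then $M\cdot H|_S>0$,
$M\cdot C_0<0$, and $M^2=0$ by \eqref{eq:bott}. For small rational
$\varepsilon>0$, the divisor $M-\varepsilon C_0$ on $S$ has positive square and
positive degree, so it is big by Riemann--Roch. Hence $M$ is big. On the other
hand, $\omega$ gives a map $M\to\Omega^1_S$. This map is non-zero, because $C_0$
is not tangent to $\cF$ by lemma \ref{lem:curves}. This contradicts (F4).

Now suppose that $N$ is not nef, and let $s>0$ be the least real number such
that $N+sH$ is nef. By \eqref{eq:bott},
\[
(N+sH)^3=3s^2\,N\cdot H^2+s^3H^3>0,
\]
so $N+sH$ is big. Bigness is an open condition, so there is a rational number
$0<t<s$ for which $N+tH$ is big but not nef. Choose an effective
$\mathbb{Q}$-divisor $\Delta\equiv\delta(N+tH)$, with $\delta>0$ so small that
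$(X,\Delta)$ is klt. Some extremal ray $R$ satisfies $\Delta\cdot R<0$. As $-K_X$
is nef, also $(K_X+\Delta)\cdot R<0$. By theorem \ref{thm:cone}, $R$ is spanned
by a rational curve $C$. Then $N\cdot C<-tH\cdot C<0$, contrary to lemma
\ref{lem:curves}.
\end{proof}

Our next goal is the inequality $K_X\cdot N\cdot H<0$. It rests on the following
lemma, which does not involve the foliation (compare
\cite[Corollary 2.4]{BP04}).

\begin{lem}\label{lem:pencil}
If $K_X^2\equiv0$, then there is a morphism $f\colon X\to\PP^1$ with connected
fibers and with a section, whose general fiber is a $K3$ surface belonging to
$|{-K_X}|$.
\end{lem}
\begin{proof}
Put $A=-K_X$.

\emph{Step 1: there is a smooth rational curve $\ell$ with $A\cdot\ell=1$.}
Let $\varphi\colon X\to Z$ contract a $K_X$-negative extremal ray. Since $A$ is
$\varphi$-ample and $A^2\equiv0$, no surface is mapped to a point. So we are in
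case (a) or (b) of theorem \ref{thm:mori}. We can take for $\ell$ a non-trivial
fiber in case (a), and a line in a singular fiber in case (b). It remains to
exclude a conic bundle without singular fibers. In that case, for any smooth
very ample curve $B\subset Z$, the surface $T=\varphi^{-1}(B)$ is a
$\PP^1$-bundle over $B$, and
\[
-4(K_Z+B)\cdot B=8(1-g(B))=K_T^2=(K_X+T)^2\cdot T=-4B^2 .
\]
Hence $K_Z\equiv0$. This is absurd, since $Z$ is rational by (F1).

\emph{Step 2: $h^0(X,A)\geq2$.}
Take a smooth surface $S\in|mH|$ containing $\ell$. The divisor $2A+S$ is ample
on $X$. For small rational $\varepsilon>0$, the divisor $2A|_S+\varepsilon\ell$
on $S$ is positive on $\ell$, and is therefore nef with positive square. By (F5),
\[
H^1(X,-2A-S)=0\qquad\text{and}\qquad H^1(S,-2A|_S-\ell)=0 .
\]
So the restriction maps
\[
H^1(X,-2A)\longrightarrow H^1(S,-2A|_S)\longrightarrow
H^1(\ell,\cO_{\PP^1}(-2))\cong\mathbb{C}
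\]
are injective. By Serre duality, $h^2(X,A)=h^1(X,-2A)\leq1$. Riemann--Roch gives
$\chi(X,A)=\frac12A^3+3\chi(\cO_X)=3$, and thus $h^0(X,A)\geq2$.

\emph{Step 3: the fibration.}
Choose a pencil in $|A|$, with moving part $P$ and fixed part $Q$. As $A$ is nef
and $A\cdot(P+Q)\cdot H=0$, we have $A\cdot P\cdot H=0$. Moreover
$P^2\cdot H\geq0$, so $P\equiv cA$ by (F2). Intersecting with $H^2$ gives
$0<c\leq1$, and $c=P\cdot\ell$ is an integer. Hence $c=1$ and $Q=0$. Two members
of the pencil now have no common component, so they are disjoint because
$A^2\cdot H=0$. The pencil thus defines a morphism $f\colon X\to\PP^1$. The curve
$\ell$ is a section, so the fibers are connected by Stein factorization. A
general fiber $F$ has $K_F\sim0$ by adjunction, and
$\chi(\cO_F)=\chi(\cO_X)-\chi(X,K_X)=2$. So $F$ is a $K3$ surface.
\end{proof}

\begin{prop}\label{prop:negative}
We have $K_X\cdot N\cdot H<0$.
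\end{prop}
\begin{proof}
Suppose not. Since $-K_X$ and $N$ are nef, $K_X\cdot N\cdot H=0$ and
$K_X^2\cdot H\geq0$. By \eqref{eq:bott} and (F2), $K_X\equiv cN$ with $c\neq0$,
and so $K_X^2\equiv0$. Let $f$ be the morphism of lemma \ref{lem:pencil}, with
general fiber $F$. Then $N|_F\equiv0$, and $N|_F$ is trivial because $F$ is a
$K3$ surface. Having a section, $f$ has no multiple fiber, so it is smooth by
lemma \ref{lem:fibration}.

Thus $X$ is a differentiable fiber bundle over the $2$-sphere. Its Wang exact
sequence contains
\[
H^2(X,\mathbb{C})\longrightarrow H^2(F,\mathbb{C})\longrightarrow
H^1(F,\mathbb{C})=0 .
\]
The first arrow is the restriction map, which respects the Hodge decomposition.
Hence $h^{2,0}(X)\geq h^{2,0}(F)=1$, contradicting (F1).
\end{proof}

We can now construct the morphism that induces $\cF$.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\psi\colon X\to Y$ be a composition of Mori contractions, where $Y$ is
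smooth of dimension at least two and carries a regular codimension one foliation
$\cG$ with $\psi^*N_\cG\cong N$. We start with $\psi=\mathrm{id}_X$. The manifold
$Y$ is rationally connected, and $N_\cG$ is nef by proposition \ref{prop:nef}. We
claim that some $\gamma\in\NE(Y)$ satisfies
\[
N_\cG\cdot\gamma=0\qquad\text{and}\qquad K_Y\cdot\gamma<0 .
\]

If $\dim Y=3$, take $\gamma=\psi_*(N\cdot H)$, which lies in $\NE(Y)$ since $N$
is nef. Then $N_\cG\cdot\gamma=N^2\cdot H=0$. Writing $K_X=\psi^*K_Y+E$ with $E$
effective, we get from proposition \ref{prop:negative}
\[
K_Y\cdot\gamma=(K_X-E)\cdot N\cdot H\leq K_X\cdot N\cdot H<0 .
\]
If $\dim Y=2$, take $\gamma=N_\cG$, which has square zero by \eqref{eq:bott}. The
bundle $\Omega^1_Y\otimes N_\cG$ has a nowhere vanishing section, so
\[
0=c_2(\Omega^1_Y\otimes N_\cG)=c_2(Y)+K_Y\cdot\gamma .
\]
As $Y$ is rational, $c_2(Y)=2+b_2(Y)>0$, and the claim follows.

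Write $\gamma$ as a sum of extremal classes. All of them have degree zero for the
nef bundle $N_\cG$, and at least one is $K_Y$-negative. Contract its ray. By
lemma \ref{lem:descent}, we can repeat the procedure as long as the target has
dimension at least two. The Picard number drops at each step, so we reach a
curve or a point, from which $N$ is pulled back. A point is impossible since
$N\not\equiv0$, and the curve is rational. We obtain a morphism
$f\colon X\to\PP^1$ with connected fibers, and $N$ is trivial on these fibers.

By theorem \ref{thm:mori}, a general fiber $F$ is birational to a del Pezzo
surface or to a conic bundle over $\PP^1$, so it is rational. By lemma
\ref{lem:fibration}, any fiber has the form $mF'$ with $F'$ smooth. For an
effective divisor $D$ with $D^2\equiv0$, Riemann--Roch gives
$\chi(\cO_D)=\frac1{12}D\cdot(K_X^2+c_2(X))$. Therefore
\[
1=\chi(\cO_F)=m\,\chi(\cO_{F'}),
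\]
and $m=1$. By lemma \ref{lem:fibration} again, $f$ is smooth and induces $\cF$.
All its fibers are rational by (F1).
\end{proof}

\end{document}
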